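# Maximal discrimination between real and complex quantum theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct entanglement-swapping tests whose complex-to-real ratio tends to 2, and show that this value cannot be exceeded with two sources. The six-setting test of Batle *et al.* has ratio $\sqrt{3/2}$. The best ratio known so far is $\pi/2$, which is the limit for dichotomic outer parties. In our tests the outer parties measure complete commuting sets of Pauli operators without knowing which of them will be checked. The complex value is 1, while the real value is at most $1/2+14\cdot2^{-s}$ when each source emits $3s+2$ Bell pairs. We also prove that in every connected network the largest ratio of winning probabilities is the inverse of the probability with which real sources let all parties agree on the sign of $i$. For a star with $m$ sources it is exactly $2^{m-1}$. All proofs are analytic.

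## 1 Introduction

Any Bell experiment can be described with real amplitudes, provided that the parties share an extra state which fixes a common sign of the imaginary unit [1]. Renou *et al.* [2] showed that independent real sources cannot supply this state. They derived an inequality for three parties $A,B,C$ and two sources which holds in the real theory and fails in the complex one. Violations have been observed [3], and versions with fewer settings exist [4].

The strength of such a test is commonly measured by the ratio of its complex and real maxima. Batle *et al.* [5] gave the middle party six settings and obtained $18/(6\sqrt6)\simeq1.22$. The same authors recently proved that this real bound is tight, and that the supremum of the ratio over correlation tests with *dichotomic* $A$ and $C$ is $\pi/2\simeq1.57$ [6].

Larger ratios have so far required more sources. Sarkar *et al.* [7] found an unbounded ratio in star networks, under additional constraints on the statistics. Ref. [6] removed those constraints and reached the growth rate $(3/2)^{m/4}$ with $m$ sources. It also showed that full correlations of dichotomic outer parties cannot exceed $(\pi/2)^{m-1}$.

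Here we allow many outcomes at every party and find the optimal ratios, 2 and $2^{m-1}$. Both are cases of a formula valid for all connected networks.

The proofs combine a sum of squares from [5] with two ideas from the parallel repetition of games. One is to hide the relevant question among irrelevant ones [8]. The other is to condition on passed checks and then remove the dependence of the state on the next question by Uhlmann's theorem [9]. These tools normally show that a winning probability tends to zero. We use them to identify a nonzero limit.

Section 2 fixes the notation. Section 3 presents the two-source test, Section 4 treats other networks, and Section 5 discusses imperfections. The upper bounds are derived in the appendices.

## 2 General setup of the test

One source prepares the systems $AP$ and the other prepares $QC$. The party $B$ measures $PQ$ jointly. The state and the probabilities are

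$$
\rho=\sum_\xi p_\xi\,\rho^\xi_{AP}\otimes\rho^\xi_{QC},\qquad
p(a,b,c|x,g,z)=\mathrm{Tr}\,\rho\,(A_{a|x}\otimes B_{b|g}\otimes C_{c|z}).\tag{1}
$$

In the real theory every $\rho^\xi$ and every measurement operator is a real matrix. The dimensions are finite but arbitrary. This is the real separability of [2,5,6]. Weaker notions of independence lead to different conclusions [10].

A witness is a linear function of the probabilities. Adding a constant changes the ratio arbitrarily, so the zero of the scale must be fixed. We consider two classes:

* A *game* has nonnegative coefficients.
* A *balanced witness* vanishes whenever the outcome of any one party is replaced by a uniformly random one. The parameter $\mathcal F$ of [5] is balanced.

Hermitian Pauli strings on $n$ qubits are written $\sigma_p$, with $p\in\mathbb F_2^{2n}$. They satisfy $\sigma_p\sigma_q=(-1)^{[p,q]}\sigma_q\sigma_p$, where $[\cdot,\cdot]$ is the symplectic form. A subspace is *isotropic* if the form vanishes on it, and *Lagrangian* if it also has dimension $n$.

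On an isotropic subspace $V$ we have $\sigma_p\sigma_q=\epsilon(p,q)\sigma_{p+q}$ with $\epsilon=\pm1$. An *outcome on $V$* is one of the $2^{\dim V}$ lists of joint eigenvalues, that is, a function $a:V\to\{\pm1\}$ with

$$
a(p)a(q)=\epsilon(p,q)\,a(p+q).\tag{2}
$$

For each symplectic map $g\in\mathrm{Sp}(2n,2)$ there are $4^n$ sign functions $b$ for which some Clifford unitary satisfies

$$
U_{gb}\,\sigma_p\,U_{gb}^\dagger=b(p)\,\sigma_{gp}\quad\text{for all }p.\tag{3}
$$

For fixed $g$, these unitaries differ from each other by Pauli strings, up to phases.

## 3 Results for many-outcome outer parties

Fix $1\le s\le n$. Draw uniformly a map $g\in\mathrm{Sp}(2n,2)$ and an isotropic subspace $V$ of dimension $s$. Then draw, uniformly and independently, Lagrangians $x\supseteq gV$ and $z\supseteq V$.

* $A$ receives $x$ and returns an outcome $a$ on $x$.
* $B$ receives $g$ and returns one of the functions $b$ in (3).
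* $C$ receives $z$ and returns an outcome $c$ on $z$.

Nobody is told $V$. Define

$$
\chi(p)=a(gp)\,b(p)\,c(p),\qquad p\in V.
$$

Eq. (3) gives $b(p)b(q)\epsilon(gp,gq)=\epsilon(p,q)b(p+q)$. Together with (2), this shows that $\chi(p+q)=\chi(p)\chi(q)$, whatever the parties answer.

The parties win if $\chi\equiv1$. We denote the winning probability by $\omega$. The corresponding balanced witness is the correlation averaged over nonzero $p\in V$,

$$
\mathcal F_{ns}=\big\langle a(gp)\,b(p)\,c(p)\big\rangle=\frac{\omega-2^{-s}}{1-2^{-s}}\le\omega .\tag{4}
$$

Since $\mathrm{Sp}(2,2)=S_3$, the case $n=s=1$ is $\mathcal F/18$ of [5], up to outcome labels. If $A$ and $C$ were instead told $gp$ and $p$, we would recover the Pauli family of [6], whose ratio stays below $\sqrt2$.

Our main result is proved in Appendix A.

**Theorem 1.** *For $n\ge3s+2$, every real strategy satisfies*

$$
\mathcal F_{ns}\le\omega\le\frac12+\frac{14}{2^{s}}.\tag{5}
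$$

The complex theory reaches the algebraic maximum $\mathcal F_{ns}=\omega=1$. Let both sources emit $|\Phi\rangle=2^{-n/2}\sum_k|kk\rangle$. For fixed $g$, the vectors $(U_{gb}\otimes1)|\Phi\rangle$ form an orthonormal basis. The party $B$ measures in the complex conjugate basis, so the outcome $b$ leaves $AC$ in the state $(U_{gb}\otimes 1)|\Phi\rangle$. Then $A$ measures all $\sigma_p$ with $p\in x$, and $C$ measures all $\sigma_p^T$ with $p\in z$. By (3),

$$
\langle\Phi|\,U_{gb}^\dagger\sigma_{gp}U_{gb}\otimes\sigma_p^T\,|\Phi\rangle=b(p),
$$

so $\chi\equiv1$ with certainty. The resulting ratios compare with earlier ones as follows.

| Test with two sources | Complex-to-real ratio |
|---|---|
| Six settings of $B$ [5] | $\sqrt{3/2}\simeq1.225$ |
| Supremum for dichotomic $A,C$ [6] | $\pi/2\simeq1.571$ |
| $n=23,\ s=7$ | $\ge64/39\simeq1.641$ |
| $n=32,\ s=10$ | $\ge512/263\simeq1.947$ |
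| $n=3s+2,\ s\to\infty$ | $\to2$ |

**The ratio 2 is optimal.** This follows from a simple variant of the simulation in [1]. Let $\pi_\pm$ be the eigenprojectors of the imaginary Pauli matrix $\sigma_y$, which complex conjugation exchanges. For any matrix write $M^+=M$ and $M^-=M^*$.

Take a complex strategy with product sources, and modify it as follows:

* Each source state $\varrho$ is replaced by $\frac12\sum_{f=\pm}\pi_f\otimes\pi_f\otimes\varrho^f$, with one flag qubit for each recipient.
* $A$ uses the operators $\sum_f\pi_f\otimes A_{a|x}^f$, and $C$ acts analogously.
* $B$ measures $B^f_{b|g}$ if both of its flags equal $f$, and answers uniformly at random if they differ.

All these matrices are invariant under conjugation and hence real. They produce

$$
p_{\rm r}(a,b,c|x,g,z)=\frac12\,p(a,b,c|x,g,z)+\frac12\,\frac{p(a,c|x,z)}{\#\{b\}}.\tag{6}
$$

The last term contributes zero to a balanced witness and a nonnegative amount to a game. The real maximum is therefore at least half the complex one. With Theorem 1, **the supremum of the ratio in each of the two classes is exactly 2**.

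For our test, (4) and (6) give a real strategy with $\omega=1/2+2^{-s-1}$. The order of the correction in (5) is thus also optimal.

## 4 Results for other networks

Consider a connected network of $N\ge3$ parties in which each source reaches a prescribed subset of them. As in (1), the state is a mixture of products over the sources.

Give each party $v$ a purely imaginary Hermitian matrix $Y_v$ with $\|Y_v\|\le1$, and define

$$
\alpha=\sup\Big\langle\bigotimes_v\frac{1+Y_v}2+\bigotimes_v\frac{1-Y_v}2\Big\rangle.\tag{7}
$$

The supremum runs over all such matrices and all *real* states of the network. The outcome of $Y_v$ can be read as the local sign of $i$, and $\alpha$ is then the largest probability that all the signs agree. This quantity involves no settings and depends only on the network.

The next two statements are proved in Appendix B.

**Theorem 2.** *In every connected network, the supremum over games of the complex-to-real ratio is $1/\alpha$. It is approached by games that the complex theory wins with certainty.*

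**Proposition 3.** *Let $\gamma$ be the smallest number of sources that together reach all parties. Let $\iota$ be the largest number of parties no two of which share a source. Let $R$ be the largest number of parties reached by one source. Then*

$$
2^{1-\gamma}\le\alpha\le\min\{2^{1-\iota},\,R/N\}.\tag{8}
$$

*If every source reaches two parties, then also $\alpha\le2^{1-N/2}$.*

When the sources are the edges of a bipartite graph, König's theorem gives $\gamma=\iota$. When the graph has a perfect matching, $\gamma=N/2$. In both cases the bounds coincide.

| Network | Optimal ratio for games |
|---|---|
| Star with $m$ sources | $2^{m-1}$ |
| Chain of $N$ parties | $2^{\lceil N/2\rceil-1}$ |
| Any connected bipartite graph | $2^{\iota-1}$ |
| Any connected graph with a perfect matching | $2^{N/2-1}$ |

For the star, $2^{m-1}$ is also the optimal ratio for balanced witnesses (Appendix B.3).

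Eq. (8) also shows which networks can be used at all. **A connected network discriminates between the two theories if and only if no source reaches every party.** If there is no such source, then $\alpha\le R/N<1$. If there is one, it can distribute a common flag, and the simulation of Appendix B.1 is exact.

## 5 Tolerance to imperfections

Suppose that each source in the test of Section 3 emits $|\Phi\rangle$ with probability $v$ and white noise otherwise. Suppose also that the three measurements succeed independently with probabilities $e_A,e_B,e_C$, and that a failure is replaced by a random outcome. Since the witness is balanced,

$$
\mathcal F_{ns}=v^2e_Ae_Be_C .
$$

For large $s$, the real theory is excluded without postselection as soon as this product exceeds $1/2$. The corresponding thresholds are $\sqrt{2/3}\simeq0.816$ in [5] and $2/\pi\simeq0.637$ in [6]. By (6), no test can succeed at $e_B=1/2$. These figures refer to whole $n$-qubit registers, so they do not imply a larger tolerance per qubit.

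Source independence can be relaxed in the manner of Weilenmann, Gisin and Sekatski [11]. Allow an arbitrary real state, and let $d_{\rm sep}$ be the trace distance of $\rho_{AC}$ from the set of real separable states. Appendix A in fact proves

$$
\omega\le\frac12+d_{\rm sep}+\frac{14}{2^s}.\tag{9}
$$

This trade-off is asymptotically tight. In the simulation leading to (6), correlate the flags of the two sources so that they agree with probability $1/2+d$, where $0\le d\le1/2$. Then $d_{\rm sep}\le d$ and $\omega\ge1/2+d$.

## 6 Conclusion

With two sources, a real model can always guess the relative sign of $i$ and be right half of the time. We have given tests in which asymptotically nothing better is possible, and have shown that agreement on this sign determines the optimal ratio for games in every connected network.

Our bound first exceeds the ratio $\pi/2$ at 23 Bell pairs per source, and we report no experiment. The smallest test that exceeds $\pi/2$ remains to be found. The exact value of $\alpha$ is also open for networks such as the triangle, where (8) gives $1/2\le\alpha\le2/3$.

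## Appendix A: Derivation of the real bound for two sources

Throughout, $\psi$ is a real purification of the state of the network.

### A.1 An operator inequality

Let $A_j,C_j$ ($j=1,2,3$) be real symmetric matrices with $A_j^2=C_j^2=1$. Fix $\kappa=\pm1$. For $\eta\in S_3$ and signs $b_j$ with $b_1b_2b_3=\kappa\,\mathrm{sgn}\,\eta$, put

$$
u_j=b_j\,A_{\eta(j)}\otimes C_j,\qquad
\Lambda=\frac13\sum_j\frac{1-u_j}2,\qquad
T_\eta=\frac16\sum_{ijk\in S_3}u_iu_ju_k .
$$

The operator $\Lambda$ gives the probability of a wrong correlation for a random $j$. The matrix $T_\eta$ is symmetric, has norm at most 1, and does not depend on the choice of the $b_j$.

Write $u=u_1+u_2+u_3$ and $|O|^2=O^TO$. Using $u_j^2=1$, we find

$$
|3-u|^2=12-6u+\sum_{i\ne j}u_iu_j,
$$

$$
\frac12\sum_{ijk\ \rm cyclic}|1+u_j-u_i-u_ju_k|^2=6-u-\sum_{i\ne j}u_iu_j+3T_\eta .
$$

These are the squares of the first family in Appendix A of [5], taken at $x=3$, $t^2=1/2$. Adding them gives $18-7u+3T_\eta\ge0$, that is,

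$$
1-T_\eta\le14\,\Lambda.\tag{10}
$$

Define $J_A=\frac16\sum_{\theta\in S_3}\mathrm{sgn}\,\theta\,A_{\theta(1)}A_{\theta(2)}A_{\theta(3)}$, and $J_C$ in the same way. Reversing three factors is an odd permutation, so $J_A$ and $J_C$ are real antisymmetric contractions. Since $\mathrm{sgn}\,\eta=\mathrm{sgn}(\eta\theta)\,\mathrm{sgn}\,\theta$,

$$
\frac16\sum_{\eta\in S_3}T_\eta=\kappa\,J_A\otimes J_C.\tag{11}
$$

### A.2 Splitting a measurement into two stages

Consider one party with a random setting $X$. Let $t$ be a random *tag*, unknown to the party, such that

$$
\mathrm{Var}\big(\mathbb E[f(X)|t]\big)\le\lambda\,\mathrm{Var}f(X)\tag{12}
$$

for every real function $f$. Summing over components extends (12) to functions with values in any Euclidean space.

From the party's outcome we extract two pieces of data. The *record* $o\in\{1,\dots,K\}$ is computed without using $t$, and the *answer* $r$ may depend on $t$. Let $M_{o|X}$ be the measurement operators of the record. Let $M_{or|t}$ be those of the pair $(o,r)$, averaged over $X$ given $t$. Put $M_{o|t}=\sum_rM_{or|t}$ and $M_o=\mathbb E\,M_{o|X}$, and define the isometry

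$$
W=\sum_o|o\rangle\otimes\sqrt{M_o},
$$

which does not depend on $t$.

**Lemma.** *There are real isometries $W_t$ and real measurements $\{L_{r|ot}\}_r$ with the following properties. Applying $W_t$, reading $o$, and measuring $L_{r|ot}$ realizes $M_{or|t}$. Moreover,*

$$
\mathbb E_t\|(W-W_t)\psi\|^2\le\lambda(K-1).\tag{13}
$$

*Proof.* For orthogonal matrices $O_{ot}$, to be chosen below, put

$$
W_t=\sum_o|o\rangle\otimes O_{ot}\sqrt{M_{o|t}},\qquad
L_{r|ot}=O_{ot}M_{o|t}^{-1/2}M_{or|t}M_{o|t}^{-1/2}O_{ot}^T .
$$

Inverses are taken on supports, and $L$ is completed arbitrarily on the remaining subspace. This gives the first property.

Let $\varrho$ be the party's reduced state. Define the density matrices $\tau_X=\bigoplus_o\sqrt\varrho\,M_{o|X}\sqrt\varrho$, and their averages $\tau_t=\mathbb E[\tau_X|t]$ and $\tau=\mathbb E\,\tau_X$. Choosing $O_{ot}$ from a real singular value decomposition, as in Uhlmann's theorem, gives

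$$
\langle W_t\psi|W\psi\rangle=\sum_o\big\|\sqrt{M_o}\,\varrho\sqrt{M_{o|t}}\big\|_1=\|\sqrt\tau\sqrt{\tau_t}\|_1=:f_t .
$$

On symmetric matrices supported within the support of $\tau$, introduce the Euclidean norm $\|Z\|_\tau^2=\mathrm{Tr}(Z\tau^{-1/2}Z\tau^{-1/2})$. If $\mathrm{Tr}Z=1$, then $\|Z\|_\tau^2=1+\|Z-\tau\|_\tau^2$.

The sandwiched Rényi divergence is nondecreasing in its order [12]. Comparing the orders $1/2$ and $2$ gives $f_t^{-2}\le\|\tau_t\|_\tau^2$. Since $(1+y)^{-1/2}\ge1-y/2$,

$$
\|(W-W_t)\psi\|^2=2-2f_t\le\|\tau_t-\tau\|_\tau^2 .
$$

By (12), the mean of the right-hand side is at most $\lambda(\mathbb E\|\tau_X\|_\tau^2-1)$. Finally, $\tau_X\le\bigoplus_o\varrho$, so

$$
\mathbb E\|\tau_X\|_\tau^2\le\mathrm{Tr}\Big[\Big(\bigoplus_o\varrho\Big)\tau^{-1/2}\,(\mathbb E\,\tau_X)\,\tau^{-1/2}\Big]\le K.\qquad\square
$$

Now apply the lemma to several parties. We require that, given the tags and any shared classical data, their settings are independent and have the conditional laws used above. The *split experiment* is obtained by replacing each $W_t$ with $W$. We denote its probabilities by $\Pr'$.

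Isometries of different parties act on different tensor factors. Replacing them one at a time therefore changes the state vector by at most the sum of the individual errors. Every probability is the mean squared norm of a contraction applied to this vector. Minkowski's inequality then gives, for any event $\mathcal E$,

$$
\sqrt{\Pr{}'(\mathcal E)}\le\sqrt{\Pr(\mathcal E)}+\delta,\qquad
\delta=\sum_v\sqrt{\lambda_v(K_v-1)}.\tag{14}
$$

If $r=\pm1$, we may assume that the second-stage observable $L=L_+-L_-$ squares to 1. To arrange this, append a real qubit in the state $|0\rangle$ and replace $L$ with

$$
\begin{pmatrix}L&\sqrt{1-L^2}\\ \sqrt{1-L^2}&-L\end{pmatrix}.
$$

All second-stage observables commute with the record $o$.

### A.3 A Lagrangian hides its elements

Fix an isotropic subspace $H$ of dimension $s-1$. Let $X$ be a uniform Lagrangian containing $H$, and let $t$ be uniform in $X\setminus H$. We claim that, for $n>s$, condition (12) holds with

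$$
\lambda=2^{s-n}.\tag{15}
$$

Only the class of $t$ in the symplectic space $H^\perp/H$ matters. This space has $D^2$ elements, where $D=2^{n-s+1}$. The best constant in (12) is the largest eigenvalue, on functions of zero mean, of the random walk $t\to X\to t'$ on its nonzero vectors.

The walk stays at $t$ with probability $1/(D-1)$. By Witt's theorem, it is otherwise uniform on the $D^2/2-2$ other nonzero vectors orthogonal to $t$. Its matrix is therefore

$$
\frac{\delta_{tt'}}{D-1}+\frac2{(D-1)(D+2)}\left(\frac{1+(-1)^{[t,t']}}2-\delta_{tt'}\right).
$$

The constant matrix vanishes on functions of zero mean. The matrix $(-1)^{[t,t']}$ is a submatrix of a Hadamard matrix of order $D^2$, so its norm is at most $D$. The eigenvalue is thus at most

$$
\frac{1}{D-1}+\frac{D-2}{(D-1)(D+2)}=\frac{2D}{(D-1)(D+2)}\le\frac2D,
$$

which is (15).

### A.4 Proof of Theorem 1 and Eq. (9)

*Step 1: resampling $V$.* Call a two-dimensional subspace *hyperbolic* if the symplectic form does not vanish on it. In each such plane, fix an ordering $e_1,e_2,e_3$ of the nonzero vectors with $\sigma_{e_1}\sigma_{e_2}\sigma_{e_3}=i$.

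Draw uniformly an isotropic subspace $H$ of dimension $s-1$, a hyperbolic plane $E\subseteq H^\perp$, and $j\in\{1,2,3\}$. Put $p=e_j$ and $V=H+\mathbb F_2p$. By Witt's theorem, $(H,p)$ is uniform among pairs with $p\in H^\perp\setminus H$. Hence $V$ is uniform, and we draw $g,x,z$ as in the test. Given $V$ and all settings and outcomes, $H$ is uniform among the $2^s-1$ hyperplanes of $V$.

Let *pass* be the event that $\chi=1$ on $H$. Let *miss* be the event that $\chi=1$ on $H$ but $\chi(p)=-1$. The kernel of a nontrivial character is a single hyperplane, so

$$
\Pr(\text{miss})=\mu:=\frac{1-\omega}{2^s-1},\qquad\Pr(\text{pass})=\omega+\mu.\tag{16}
$$

*Step 2: splitting $A$ and $C$.* For fixed $H$, apply the lemma to $C$ with setting $z$, tag $p$, record $c|_H$ and answer $c(p)$. For fixed $H'=gH$, apply it to $A$ with setting $x$, tag $gp$, record $a|_{H'}$ and answer $a(gp)$. The measurement of $B$ is left unchanged. Here $K=2^{s-1}$, and $\lambda$ is given by (15). By (14),

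$$
\Pr{}'(\text{miss})\le2\mu+2\delta^2,\qquad\delta^2=4\lambda(2^{s-1}-1).\tag{17}
$$

We also need to compare the probabilities of passing. For fixed $H,g,b$, the event *pass* matches each record $o$ of $C$ bijectively with a record $o'$ of $A$. Write $\Delta_{o|t}=M_{o|t}-M_o$. The terms linear in $\Delta$ vanish on averaging over $p$, which leaves

$$
\Pr(\text{pass})-\Pr{}'(\text{pass})=\mathbb E\sum_{b,o}\big\langle\Delta^A_{o'|gp}\otimes B_{b|g}\otimes\Delta^C_{o|p}\big\rangle .
$$

By the Cauchy–Schwarz inequality and $\sum_bB_{b|g}=1$, this is at most the geometric mean of the quantities $\mathbb E\sum_o\|\Delta_{o|t}\psi\|^2$ for $A$ and for $C$. Each of these is at most $\lambda$, by (12) applied to the vector $(M_{o|X}\psi)_o$, whose norm is at most 1. Thus

$$
\Pr(\text{pass})\le\Pr{}'(\text{pass})+\lambda.\tag{18}
$$

*Step 3: bounding the split experiment.* Fix $H,E,g$. Let $e'_1,e'_2,e'_3$ be the ordered vectors of $E'=gE$, and define $\eta\in S_3$ by $ge_j=e'_{\eta(j)}$. Conjugating $\sigma_{e_1}\sigma_{e_2}\sigma_{e_3}=i$ by $U_{gb}$ gives

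$$
b(e_1)b(e_2)b(e_3)=\mathrm{sgn}\,\eta .
$$

We can therefore use Section A.1 with $\kappa=1$ and $b_j=b(e_j)$, taking for $A_j$ and $C_j$ the second-stage observables with tags $e'_j$ and $e_j$.

Let $\Pi_b$ project onto the pairs of records that pass for the given $b$. It commutes with $T_\eta$ and $\Lambda$. By (10) and $1+T_\eta\ge0$,

$$
\Pi_b=\Pi_b\frac{1+T_\eta}2+\Pi_b\frac{1-T_\eta}2\le\frac{1+T_\eta}2+7\,\Pi_b\Lambda .
$$

Tensor this with $B_{b|g}$, take the expectation in the split experiment, and sum over $b$. Since $T_\eta$ does not depend on $b$, the party $B$ drops out of the first term. Averaging over $H,E,g$ gives

$$
\Pr{}'(\text{pass})\le\tfrac12+\tfrac12\,\mathbb E\langle T_\eta\rangle+7\Pr{}'(\text{miss}).\tag{19}
$$

The isometries $W_A,W_C$ and the six observables depend only on $(H,E,H',E')$. Given these four subspaces, $\eta$ is uniform. Indeed, $g$ can be composed with any of the six maps that permute $e_1,e_2,e_3$ and fix $E^\perp\supseteq H$ pointwise. By (11), the conditional mean of $\langle T_\eta\rangle$ is

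$$
\mathrm{Tr}\,\rho_{AC}\big(W_A^TJ_AW_A\otimes W_C^TJ_CW_C\big).
$$

Both factors are antisymmetric contractions. The expression therefore vanishes on real separable states, and in general it is at most $2d_{\rm sep}$.

*Step 4: collecting the terms.* Eqs. (16)–(19) yield

$$
\omega\le\tfrac12+d_{\rm sep}+\lambda+13\mu+14\delta^2 .
$$

We may assume $\omega\ge1/2$. Then

$$
\mu\le\mu_0:=\frac1{2(2^s-1)}\le2^{-s-1}+2^{-2s}.
$$

For $n\ge3s+2$ we have $\lambda\le2^{-2s-2}\le\mu_0$ and $\delta^2\le2^{-s-1}-2^{-2s}$. Hence

$$
\lambda+13\mu+14\delta^2\le14(\mu_0+\delta^2)\le14\cdot2^{-s}.
$$

This proves (9), and (5) is the case $d_{\rm sep}=0$. $\square$

## Appendix B: Derivation of the bounds for general networks

By linearity, we may take the sources to be in a product state. In (7) we may also assume $Y_v^2=1$. To arrange this, append a real qubit in $|0\rangle$ and replace $Y_v$ with the purely imaginary matrix $Y_v\otimes\sigma_z+\sqrt{1-Y_v^2}\otimes\sigma_y$.

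### B.1 A real simulation

Take a complex strategy with source states $\varrho_e$, measurements $M_v$ and probabilities $p$. Take also a real state and matrices $Y_v$ whose agreement probability in (7) is $\alpha'$.

Alongside its part of that real state, let the source $e$ emit

$$
\frac12\sum_{f=\pm}\pi_f^{\otimes|e|}\otimes\varrho_e^{f}\otimes\varrho_e^{-f},
$$

with one flag for each of its $|e|$ recipients. The party $v$ measures $Y_v$, with result $y$, and reads its flags $f_e$. From each source it selects the first copy if $f_e=y$ and the second otherwise. The selected copy is in the state $\varrho_e^y$. The party then measures $M_v^y$ on the selected systems and reports only this last outcome.

Complex conjugation reverses $y$ and all $f_e$ together, so the overall measurement operators are real, as are the states. When all the results $y$ agree, the outcomes follow $p$. Thus $p_{\rm r}\ge\alpha'p$ entrywise, and no game has a ratio above $1/\alpha$.

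### B.2 A game that certifies agreement

Join two parties if they share a source, and fix a spanning tree of this graph. We define a game $G$ in which each party $v$ independently receives a uniformly random setting from the following list:

* $(u,j)$, where $u$ is a tree neighbour and $j\in\{1,2,3\}$. The outcome is a sign.
* $(u,w,\eta)$, where $u\neq w$ are tree neighbours and $\eta\in S_3$. The outcome is a triple of signs with $b_1b_2b_3=-\mathrm{sgn}\,\eta$.

The parties win unless one of the following checks applies and fails:

1. If $u$ has the setting $(v,j)$ and $v$ has $(u,j)$, their outcomes must be opposite.
2. If $v$ has $(u,w,\eta)$, $u$ has $(v,\eta(j))$ and $w$ has $(v,j)$, the product of the outcomes of $u$ and $w$ must be $b_j$.

The second check is the test of [5].

The complex theory always wins. Place a singlet on each tree edge. The party $v$ measures $\sigma_j$ on the indicated qubit, or the three commuting operators $\sigma_{\eta(j)}\otimes\sigma_j$ on the two indicated qubits, where $\sigma_{1,2,3}$ are the Pauli matrices.

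Now take real measurements that lose $G$ with probability $\ell$ on an *arbitrary* real state $\phi$. Assume that the dichotomic observables square to 1. Let $A_j^{uv}$ be the observable of $u$ for the setting $(v,j)$. Build $J_{uv}$ from these three observables as in Section A.1, and put $Y_{uv}=iJ_{uv}$.

Each check applies with a fixed positive probability, so its conditional failure probability is $O(\ell)$. Here and below, the constants depend only on the network.

For the second check, (10) and (11) with $\kappa=-1$ give $\langle Y_{uv}Y_{wv}\rangle\ge1-O(\ell)$. The vectors $Y_{uv}\phi$ and $Y_{wv}\phi$ therefore have norms $1-O(\ell)$ and lie within $O(\sqrt\ell)$ of each other.

The first check gives $\|(A_j^{uv}+A_j^{vu})\phi\|=O(\sqrt\ell)$. Using this three times,

$$
\big\|\big(A_i^{uv}A_j^{uv}A_k^{uv}+A_k^{vu}A_j^{vu}A_i^{vu}\big)\phi\big\|=O(\sqrt\ell).
$$

Antisymmetrizing over $ijk$ gives $\|(Y_{uv}-Y_{vu})\phi\|=O(\sqrt\ell)$.

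These two relations connect all directed edges of the tree, and the second check occurs at least once because $N\ge3$. All the vectors $Y_{uv}\phi$ are thus within $O(\sqrt\ell)$ of a single unit vector. For each $u$, choose one neighbour $v$ and set $Y_u=Y_{uv}$. Then $\langle Y_uY_w\rangle\ge1-O(\sqrt\ell)$ for all $u\neq w$. A union bound shows that the measurements $(1\pm Y_u)/2$ satisfy

$$
\Pr(\text{not all signs agree})\le c_0\sqrt\ell\tag{20}
$$

for some constant $c_0$. Each $Y_u$ is built from the measurements of $u$ alone and does not depend on $\phi$.

### B.3 Proof of Theorem 2

Let $G^n$ consist of $n$ independent rounds of $G$, played simultaneously on the same network. All rounds must be won. The complex value is 1. Consider a real strategy that wins with probability $\omega$.

Choose uniformly a set $S$ of $k$ rounds and one more round $l\notin S$. Now let *pass* mean that all rounds in $S$ are won, and let *miss* mean that in addition round $l$ is lost. A miss requires $l$ to be the only lost round in $S\cup\{l\}$, so

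$$
\Pr(\text{pass})\ge\omega,\qquad\Pr(\text{miss})\le\frac1{k+1}.
$$

Condition on $S$ and on all settings in $S$, and apply the lemma to every party. The setting $X$ is the list of the party's other $n-k$ settings. The tag consists of $l$ and $X_l$. The record consists of the outcomes in $S$, so $K\le4^k$, and the answer is the outcome in round $l$.

The components of $X$ are independent, which implies $\sum_l\mathrm{Var}\,\mathbb E[f|X_l]\le\mathrm{Var}f$. Hence (12) holds with $\lambda=1/(n-k)$. The lists of different parties are also independent, so $\Pr'(\text{pass})=\Pr(\text{pass})$. By (14),

$$
\sqrt{\Pr{}'(\text{miss})}\le\frac1{\sqrt{k+1}}+\frac{N2^k}{\sqrt{n-k}}.
$$

In the split experiment, condition further on $l$ and on all records. The settings of round $l$ remain uniform and independent, and the remaining state does not depend on them. The second stage is therefore a strategy for $G$. Section B.2 provides matrices $Y_v(o_v)$ satisfying (20), each depending only on the local record.

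Summing (20) over the passing records and using the Cauchy–Schwarz inequality, we find that the probability of passing while the signs disagree is at most $c_0\sqrt{\Pr'(\text{miss})}$.

On the other hand, $W_v^T\big(\bigoplus_oY_v(o)\big)W_v$ is a purely imaginary Hermitian contraction on the original system of $v$. Without conditioning on the records, the signs thus agree with probability at most $\alpha$, by (7). Therefore

$$
\omega\le\alpha+c_0\left(\frac1{\sqrt{k+1}}+\frac{N2^k}{\sqrt{n-k}}\right).
$$

For $n=k+8^k$ and $k\to\infty$, the right-hand side tends to $\alpha$. Together with Section B.1, this proves Theorem 2. $\square$

*Balanced witnesses in a star.* Let $\mathcal R_v$ replace the outcome of $v$ by a uniformly random one. Evaluating the score of $G^n$ on $\prod_v(1-\mathcal R_v)p$ defines a balanced witness. A party answering at random fails a check with a fixed positive probability in each round. This witness therefore differs from the winning probability by an amount exponentially small in $n$, and its ratio also tends to $1/\alpha$.

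Conversely, in a star the central party sees all $m$ flags, and they agree with probability $2^{1-m}$. The argument leading to (6) then bounds the ratio of any balanced witness by $2^{m-1}$.

### B.4 Proof of Proposition 3

For the lower bound, let each of $\gamma$ covering sources emit $\frac12\sum_f\pi_f^{\otimes|e|}$, and let each party measure $\sigma_y$ on one flag. All signs agree with probability at least $2^{1-\gamma}$.

In a real state $\langle Y_v\rangle=0$, so every sign is unbiased. Parties with no common source have independent signs, which gives $\alpha\le2^{1-\iota}$.

For independent bipartite quantum sources, the Finner inequality of [13] states that $\Pr(y_1,\dots,y_N)\le\prod_v\sqrt{\Pr(y_v)}$. This gives $\alpha\le2^{1-N/2}$.

The last bound follows from a covariance argument in the spirit of [14]. Purify the sources, so that $\psi=\bigotimes_e\psi_e$. Split the space of each source into the span of $\psi_e$ and its orthogonal complement. The total space then decomposes into orthogonal sectors, labelled by the set of sources that lie in the complement.

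The vector $Y_v\psi$ is orthogonal to $\psi$. It has components only in sectors labelled by nonempty sets of sources that all reach $v$. At most $R$ parties thus contribute to any one sector. The Cauchy–Schwarz inequality in each sector gives

$$
N^2\Pr(\text{all signs agree})\le\Big\|\sum_vY_v\psi\Big\|^2\le R\sum_v\|Y_v\psi\|^2=RN .
$$

Hence $\alpha\le R/N$. $\square$
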